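\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\tin}{\theta_{\rm in}}
\newcommand{\tout}{\theta_{\rm out}}
\newcommand{\km}{k_{\max}}

\begin{document}

\title{Cylindrical $\delta$-potentials in the Dirac equation:\\ the sharp threshold for supercritical effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirac equation with an attractive $\delta$-shell on an infinite cylinder, keeping all axial and angular momenta. For a circular shell of radius $\rho_0$ and coupling $a\le\pi/2$, every level lies above $m\cos a-\sin a/(4\rho_0)$, and the constant $1/4$ is optimal. As a consequence, a coupling below $\pi/2$ can close the spectral gap if and only if $m\rho_0<1/4$. A Foldy-Wouthuysen rotation extends this threshold to shells of any radial profile. For an arbitrary smooth cross section we bound all levels in terms of the geometry alone, and show that the deepest attainable energy tends to minus one quarter of the maximal curvature as $m\to\infty$. For every mass, the circle is the unique cross section of given perimeter, or of given area, for which this energy is highest.
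\end{abstract}

\section{Levels of the Dirac equation for a cylindrical $\delta$-shell}

The stability of the Dirac vacuum rests on the gap that separates the electron states from the sea. A strong electrostatic field can pull a level across this gap, and the field is then called supercritical \cite{GMR}. Potentials concentrated on a surface are a convenient laboratory for this effect, since they reduce it to a matching problem. For the sphere, the Hamiltonians were constructed in \cite{DES} and the supercritical coupling of the ground state was found in \cite{BCL}.

The cylinder was treated by Loewe, Marquez and Zamora \cite{LMZ}. They set the axial momentum and the angular number equal to zero and obtained an equation for one level. From the vanishing slope of this level at $E=-m$ they concluded that the cylinder has no supercritical effects.

Much has been learned since. The planar operator is self-adjoint for every smooth closed curve, and its essential spectrum is known \cite{BHOP}. The coupling $a=\pi/2$ is exceptional: for a straight line a whole band collapses to zero energy \cite{BHT}, and for a circle infinitely many levels accumulate there \cite{BCF}. Contact potentials on a circle are also solved channel by channel in \cite{LSNN}. For a compact surface in space, Benhellal and Pankrashkin \cite{BP} proved that the exceptional coupling produces an interval of essential spectrum of half-width $\frac14\max|k_1-k_2|$, where $k_1,k_2$ are the principal curvatures. Their theorem is the closest to ours, and it suggests the constant $1/4$. It concerns only the essential spectrum at that one coupling, and gives no bound on the levels. An isoperimetric inequality for the couplings of compact shells was obtained in \cite{AMV}.

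Here we determine how deep the levels of a cylinder can go. Let the cross section $\Sigma$ be a $C^\infty$ simple closed curve, and let $M=(m^2+k_z^2)^{1/2}$, where $m>0$ and $k_z$ is the axial momentum. For $0<a<\pi/2$ the spectrum turns out to be $(-\infty,-m]\cup[E_0(a),\infty)$. We call the shell supercritical when $E_0(a)\le-m$, so that no gap is left, and we put
\[
E_*=\inf_{0<a<\pi/2}E_0(a).
\]
We shall prove the following.

\begin{itemize}
\item[(A)] For a circle of radius $\rho_0$ and $0<a\le\pi/2$, every level satisfies
\begin{equation}\label{A}
E>M\cos a-\frac{\sin a}{4\rho_0},
\end{equation}
and $E_*=-1/(4\rho_0)$ for every $m$. Some coupling $a<\pi/2$ is supercritical if and only if $m\rho_0<1/4$.

\item[(B)] For any attractive radial well of compact support in $\rho\ge\rho_0$ and total strength $a\le\pi/2$, every level satisfies $E>M\cos a-1/(4\rho_0)$.

\item[(C)] Let $\km$ be the maximum of the absolute curvature of $\Sigma$, and let $R$ be its reach, that is, the largest half-width of a regular tubular neighbourhood. For $0<a<\pi/2$ every level satisfies
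\begin{equation}\label{C1}
E\ge M\cos a-\Big(1+\frac2\pi\Big)\frac{\sin a}{R}.
\end{equation}
Moreover,
\begin{equation}\label{C2}
E_*\le-\frac{\km}{4}\quad\text{for every }m,\qquad \lim_{m\to\infty}E_*=-\frac{\km}{4}.
\end{equation}

\item[(D)] For every $m$, the circle is the unique maximizer of $E_*$ among cross sections of given perimeter, and also among those of given area.
\end{itemize}

\subsection{Dirac particle with axial momentum}

Let $\nu$ be the outer normal of $\Sigma$, and let the indices $-$ and $+$ refer to the inside and the outside. Integrating the Dirac equation across the potential $-a\delta$ gives $\psi_+=e^{ia\,\alpha\cdot\nu}\psi_-$. This is the convention of \cite{BCL,LMZ}. The coupling used in \cite{BHOP} is $\eta=-2\tan(a/2)$.

At fixed $k_z$ the Hamiltonian is $\alpha_1p_1+\alpha_2p_2+M\Gamma$, with $\Gamma=(\alpha_3k_z+\beta m)/M$. The matrix $-i\alpha_1\alpha_2\Gamma$ is a traceless Hermitian involution that commutes with $\alpha_1$, $\alpha_2$ and $\Gamma$. On its two eigenspaces these matrices become $\sigma_1$, $\sigma_2$ and $\pm\sigma_3$. Time reversal exchanges the two signs, so it is enough to study
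\begin{equation}\label{h}
h_M=-i\sigma\cdot\nabla+M\sigma_3,\qquad \psi_+=e^{ia\,\sigma\cdot\nu}\psi_-\ \text{ on }\Sigma .
\end{equation}

We use Theorems 1.1 and 1.2 of \cite{BHOP}. For $0<a<\pi/2$, the operator $h_M$ is self-adjoint on the spinors in $H^1(\mathbb R^2\setminus\Sigma)$ that obey the matching condition, and its essential spectrum is $|E|\ge M$. For $a=\pi/2$ it is self-adjoint on its maximal domain, and the point $0$ is added to the essential spectrum. In both cases the domain does not depend on $M$, and $\|h_M-h_{M'}\|=|M-M'|$. The three-dimensional Hamiltonian $H$ is the direct integral over $k_z$, so
\begin{equation}\label{union}
\spec H=\overline{\bigcup_{M\ge m}\spec h_M}.
\end{equation}
By a \emph{level} we mean an eigenvalue $E\in(-M,M)$ of $h_M$ for some $M\ge m$. We define $E_0(a)$ as the infimum of $m$ and all the levels, and we write $\kappa=(M^2-E^2)^{1/2}$.

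For a radial potential $-V(\rho)$ we use polar coordinates $(\rho,\vartheta)$ and put
\[
\psi=\rho^{-1/2}\big(f\,e^{in\vartheta},\,-ig\,e^{i(n+1)\vartheta}\big),\qquad n\in\mathbb Z,\qquad j=n+\tfrac12 .
\]
The number $j$ corresponds to the angular number of the rotated spinor in \cite{LMZ}. It must be a half-integer for $\psi$ to be single valued. The radial equations are
\begin{equation}\label{rad}
f'-\frac j\rho f=(M+E+V)g,\qquad g'+\frac j\rho g=(M-E-V)f,
\end{equation}
and the phase defined by $\tan\theta=g/f$ obeys
\begin{equation}\label{phase}
\theta'=F(\theta)-V,\qquad F(\theta)=M\cos2\theta-\frac j\rho\sin2\theta-E .
\end{equation}
For $V=0$ the regular solution has phase $\tin$ and the decaying one has phase $-\tout$. Both $\tin$ and $\tout$ lie in $(0,\pi/2)$, and
\begin{equation}\label{inout}
\tan\tin=\frac{\kappa I_{n+1}(\kappa\rho)}{(M+E)I_n(\kappa\rho)},\qquad
\tan\tout=\frac{\kappa K_{n+1}(\kappa\rho)}{(M+E)K_n(\kappa\rho)} .
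\end{equation}

\subsection{Boundary conditions at a circular shell}

In terms of $f$ and $g$, the matching condition is the rotation
\begin{equation}\label{rot}
f_+=f_-\cos a+g_-\sin a,\qquad g_+=g_-\cos a-f_-\sin a ,
\end{equation}
which lowers the phase by $a$. Hence, for $0<a<\pi$, there is a level exactly when $a=\tin(\rho_0)+\tout(\rho_0)$. Put $x=\kappa\rho_0$ and $p_n=I_n(x)K_n(x)$. By the Wronskian relation the condition becomes
\begin{equation}\label{sec}
\cot a=\rho_0\big[(M+E)\,p_n-(M-E)\,p_{n+1}\big].
\end{equation}
Its case $a=\pi/2$ appears in \cite{BCF}.

Letting $E\to-M$, we see that a level with $n\ge0$ reaches $-M$ at
\[
a=\frac\pi2+\arctan\frac{M\rho_0}{n+1}.
\]
These values accumulate at $\pi/2$, so any stronger coupling has driven infinitely many levels into the sea. The question is therefore what happens for $a\le\pi/2$.

\subsection{An inequality for products of Bessel functions}

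Segura and Suzuki \cite{SS} proved that
\begin{equation}\label{SS}
\frac1{2\sqrt{x^2+n^2+1/5}}<p_n\quad(n\ge0),\qquad p_n<\frac1{2\sqrt{x^2+n^2-1/4}}\quad(n\ge1).
\end{equation}
In particular $p_{n+1}<p_n$ for $n\ge0$. For such $n$ define $w>0$ and $y=y_n(x)$ by
\[
e^{2w}=p_n/p_{n+1},\qquad y=x\sinh w .
\]
From \eqref{SS}, $y_n(x)\to0$ as $x\to\infty$, and $y_n(n)=\frac14+O(1/n)$. We need the exact bound
\begin{equation}\label{key}
y_n(x)<\tfrac14\qquad(n\ge0,\ x>0),
\end{equation}
which is beyond the accuracy of \eqref{SS}. With $X_0=(x^2+\frac1{16})^{1/2}$, it is equivalent to
\begin{equation}\label{key2}
\frac{p_{n+1}}{p_n}>\frac{x^2}{(X_0+\frac14)^2}=\frac{X_0-\frac14}{X_0+\frac14}.
\end{equation}
In this form it also holds for $n\le-1$, where the left side exceeds $1$. As in \cite{SS} we use a maximum principle, but applied to a different equation and with a variable barrier.

\medskip\noindent\emph{The case $n\ge1$.} Put $P=xp_n$, $Q=xp_{n+1}$ and $Z=x(I_nK_{n+1}-I_{n+1}K_n)>0$. The Wronskian gives $Z^2+4PQ=1$, and the recurrence relations give
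\[
P'=\frac{2j}xP-Z,\qquad Q'=-\frac{2j}xQ+Z,\qquad Z'=2(Q-P).
\]
We may write $Z=\sin\phi$, $2P=e^w\cos\phi$ and $2Q=e^{-w}\cos\phi$, with $0<\phi<\pi/2$. Let $T=\tan\phi$ and $X=x\cosh w$, and let a dot denote $x\,d/dx$. Then
\[
\dot\phi=-2y,\qquad \dot w=2j-2XT,\qquad \dot y=y+X\dot w,\qquad \dot X=X+y\dot w .
\]
Differentiating once more, we find
\begin{equation}\label{yddot}
\ddot y=2\dot y-y+y\dot w^2+2Ty(y-\dot y)+2X^2\big[2(1+T^2)y-T\big].
\end{equation}

Put $S=\sin2\phi$ and $C=\cos2\phi$, so that $TS=1-C$. Our barrier is the $C^1$ function
\[
B(\phi)=\begin{cases}S,& C\le0,\\ 1-\frac14C^2(1+C),& C\ge0.\end{cases}
\]
Since $S\le1-C^2/2-C^4/8$, we have
\begin{equation}\label{BS}
B-S\ge\tfrac14C^2(1-C)+\tfrac18C^4\qquad(C\ge0).
\end{equation}
Thus $0<S\le B\le1$ everywhere. We claim that $Y=4y$ satisfies $Y<B$, which implies \eqref{key}.

Suppose not. Since $Y\to0$ as $x\to0$ and as $x\to\infty$, the difference $Y-B$ attains a nonnegative maximum. Put $r=1+\frac12\,dB/d\phi$ and $A=-\frac14\,d^2B/d\phi^2$. The formulas below show that $r>0$. At the maximum $y-\dot y=ry$, that is, $X\dot w=-ry$. Hence $\dot w\ne0$ and $XT=j+ry/(2X)$, which gives
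\begin{equation}\label{X2T}
X^2T\ge\frac{j^2}T+\frac{rY}8 .
\end{equation}
The second derivative of $B(\phi)$ at this point is $-16y^2A+4y(r-1)^2$. By \eqref{yddot}, the second derivative of $Y-B$ equals $YG$, where
\[
G=\dot w^2-r^2+\tfrac12TYr+AY+8X^2T\Big(\frac1S-\frac1Y\Big).
\]
We reach a contradiction by showing that $G>0$. If $C=0$, we use the one-sided derivative from the side $C<0$.

For $C\le0$ we have $r=1+C$, $A=S$ and $Y\ge S$. Therefore
\[
G>-r^2+\tfrac12(1-C)r+S^2=\tfrac12(1+C)(1-5C)>0 .
\]

For $C>0$ we have
\[
r=1+S\big(\tfrac12C+\tfrac34C^2\big),\qquad A=\tfrac12+\tfrac32C-C^2-\tfrac94C^3 .
\]
Using \eqref{X2T} and $8j^2\ge18$, we get
\[
G>-r^2-r+Y\Big(\tfrac12Tr+A+\frac rS\Big)+\frac{18}T\Big(\frac1S-\frac1Y\Big).
\]
The right side increases with $Y$, because $A+r/S\ge A+1+C^2/2\ge C/4$. So we may replace $Y$ by $B$. Since $S\le B\le1$, this yields
\[
G>-r\Big(r-\frac{1-C}2\Big)+AB+\frac{18(B-S)}{1-C}.
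\]
We use $1\le r\le1+\frac12C+\frac34C^2$ in the first term and \eqref{BS} in the last:
\begin{align*}
r\Big(r-\frac{1-C}2\Big)&\le\tfrac12+\tfrac54C+\tfrac{13}8C^2+\tfrac98C^3+\tfrac9{16}C^4,\\
AB&=\tfrac12+\tfrac32C-\tfrac98C^2-\tfrac{11}4C^3-\tfrac18C^4+\tfrac{13}{16}C^5+\tfrac9{16}C^6,\\
\frac{18(B-S)}{1-C}&\ge\tfrac92C^2+\tfrac94C^4+\tfrac94C^5 .
\end{align*}
Altogether,
\[
G>\frac C{16}\big(4+28C-62C^2+25C^3+49C^4+9C^5\big).
\]
This is positive, because $4+49C^4\ge28C^2$ and $28C+25C^3\ge52C^2$.

\medskip\noindent\emph{The case $n=0$.} Here $p_1/p_0=bq$, where $b=I_1/I_0$ and $q=K_1/K_0$ satisfy
\[
b'=1-b^2-b/x,\qquad q'=q^2-1-q/x .
\]
We first recall why $q>q_*=(4x+3)/(4x+1)$, a bound due to Yang and Chu \cite{YC}. For large $x$ we have $q-q_*\sim3/(32x^3)>0$. At any point where $q=q_*$, the equation gives $(q-q_*)'=-3/[x(4x+1)^2]<0$. There can thus be no last such point, and hence none.

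Let $x\le2$. The recurrence relations give $1/b=2/x+I_2/I_1<2/x+x/4$, so $b>4x/(8+x^2)$. By the Cauchy-Schwarz inequality $X_0\ge(24x+\frac74)/25$, whence $(X_0+\frac14)^2\ge x^2+\frac{12}{25}x+\frac4{25}$. Now \eqref{key2} follows from the identity
\begin{multline*}
4(4x+3)\big(x^2+\tfrac{12}{25}x+\tfrac4{25}\big)-x(8+x^2)(4x+1)\\
=\big(x-\tfrac34\big)^2(3+9x-4x^2)+\frac{172x^2-97x+93}{400},
\end{multline*}
whose right side is positive on $[0,2]$.

Let $x\ge2$. The function $b_*=(2x-2)/(2x-1)$ satisfies
\[
1-b_*^2-\frac{b_*}x-b_*'=\frac{x-2}{x(2x-1)^2}\ge0,
\]
and $b(2)>\frac23=b_*(2)$. Hence $b\ge b_*$, and
\[
bq>1-\frac5{8x^2-2x-1}\ge1-\frac1{2x+1}>\frac{X_0-\frac14}{X_0+\frac14}.
\]
The last step uses $X_0<x+\frac14$. This completes the proof of \eqref{key}.

\subsection{The ground state and the critical radius}\label{ground}

Let $0<a\le\pi/2$ and $\gamma=\tan(a/2)$. Two positive angles with sum $a$ have a product of tangents at most $\gamma^2$. For a level, \eqref{inout} and \eqref{key2} therefore give
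\[
\gamma^2(M+E)^2\ge\kappa^2\,\frac{p_{n+1}}{p_n}>\lambda_0^2,\qquad \lambda_0=\frac{X_0-\frac14}{\rho_0}.
\]
The number $\lambda_0$ is the positive root of $\lambda^2+\lambda/(2\rho_0)=\kappa^2$. Inserting the larger number $\gamma(M+E)$ and dividing by $M+E$, we obtain
\[
\gamma^2(M+E)+\frac\gamma{2\rho_0}>M-E .
\]
This is \eqref{A}.

To see that the constant is optimal, fix $n\ge0$ and $x\ge m\rho_0$, and regard $M=(\kappa^2+E^2)^{1/2}$ as a function of $E$. The right side of \eqref{sec} is then strictly increasing in $E$, since $|dM/dE|<1$. It vanishes at
\begin{equation}\label{crit}
E=-y_n(x)/\rho_0 .
\end{equation}
So \eqref{crit} is a level for $a=\pi/2$, and it is a limit of levels as $a\uparrow\pi/2$. Taking $x=n\to\infty$ and recalling \eqref{A}, we conclude that
\begin{equation}\label{Estar}
E_*=\lim_{a\uparrow\pi/2}E_0(a)=-\frac1{4\rho_0}.
\end{equation}
The states that realize this limit have $|k_z|\simeq j/\rho_0\to\infty$.

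We next show that, for $a<\pi/2$, the spectrum has no holes above $E_0$. Let $E'$ be a level of $h_{M_0}$, and let $E'<E<m$. Consider the set of $M\ge M_0$ for which $\spec h_M$ meets the interval $[E'-(M-M_0),E]\subset(-M,M)$. This set contains $M_0$ and is closed. It is bounded by \eqref{A}, because $\cos a>0$. At its largest element, the only spectral point in the interval is $E$. Indeed, a smaller one would move by at most $\delta$ when $M$ grows by $\delta$, and would stay in the interval. Thus $E\in\spec H$, and
\begin{equation}\label{spec}
\spec H=(-\infty,-m]\cup[E_0(a),\infty).
\end{equation}
The argument applies to any cross section once \eqref{C1} is known.

If $m\rho_0\ge1/4$, then \eqref{A} gives $E_0(a)>-m$ for all $a<\pi/2$. If $m\rho_0<1/4$, then \eqref{Estar} and \eqref{spec} give $\spec H=\mathbb R$ for all $a<\pi/2$ close enough to $\pi/2$. This proves (A).

We can also give the whole spectrum at $a=\pi/2$. The levels are \eqref{crit} for $n\ge0$, and their negatives for $n\le-1$. As $x$ runs from $n$ to $\infty$, the function $y_n$ passes continuously from $\frac14+O(1/n)$ to $0$. Together with \eqref{key} and \eqref{union}, this gives
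\[
\spec H=(-\infty,-m]\cup\Big[-\frac1{4\rho_0},\frac1{4\rho_0}\Big]\cup[m,\infty)\qquad(a=\pi/2).
\]

\section{Foldy-Wouthuysen transformation for a shell of any profile}

We now explain where the constant $1/4$ comes from, and show that spreading the potential cannot lower the threshold energy. Let $V\ge0$ be an integrable function plus finitely many $\delta$-shells, with compact support in $[\rho_0,\infty)$ and total strength $\int V\,d\rho=a\in(0,\pi/2]$.

\subsection{Rotation of the radial Hamiltonian}

The system \eqref{rad} is the eigenvalue equation of $-i\sigma_2\partial_\rho-(j/\rho)\sigma_1+M\sigma_3-V$. Following the idea of Foldy and Wouthuysen \cite{FW}, we remove the odd term $(j/\rho)\sigma_1$ by a rotation $e^{-i\sigma_2\theta_c}$. This can be done exactly, and it gives
\[
-i\sigma_2\partial_\rho+\mu\sigma_3-\theta_c'-V,\qquad
\theta_c=-\frac12\arctan\frac j{M\rho},\qquad \mu=\sqrt{M^2+\frac{j^2}{\rho^2}} .
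\]
The rotation has produced a spin-orbit potential of depth
\begin{equation}\label{so}
\theta_c'=\frac{jM}{2(M^2\rho^2+j^2)}\le\frac1{4\rho},
\end{equation}
with equality for $j=M\rho$. In the same notation,
\[
F(\theta)=\mu\cos2(\theta-\theta_c)-E .
\]

Without the spin-orbit term one would expect the one-dimensional bound $M\cos a$, cf.\ \cite{DGPV}. The estimate \eqref{so} alone does not prove (B), because the wave function also enters the region $\rho<\rho_0$. That region is controlled by \eqref{A}.

\subsection{Lower bound for the levels}

Suppose that $-M<E\le M\cos a-1/(4\rho_0)$. We show that $E$ is not a level. By \eqref{so},
\begin{equation}\label{window}
F(\theta)\ge M\cos a-E\ge\theta_c'\qquad\text{for }|\theta-\theta_c|\le a/2,\quad\rho\ge\rho_0 .
\end{equation}
In particular $\theta_c-a/2$ is a subsolution of $\theta'=F(\theta)$ on $[\rho_0,\infty)$. If the solution $-\tout$ exceeded it at one point, it would stay above it from there on. But at infinity $\theta_c\to0$ and $\tout\to\frac12\arccos(E/M)>a/2$. Hence
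\begin{equation}\label{below}
-\tout\le\theta_c-a/2\qquad(\rho\ge\rho_0).
\end{equation}

We claim that there is a function $\omega\ge-\tout$ on $[\rho_0,\infty)$ such that
\begin{equation}\label{omega}
\omega'\le F(\theta)\ \text{ for all }\theta\in[\omega,\omega+a],\qquad \omega(\rho_0)+a<\tin(\rho_0).
\end{equation}

For $j>0$ take $\omega=-\tout$. By \eqref{below} and $\theta_c<0$, we have $a/2\le\theta_c-\omega<\pi/2$. So the minimum of $F$ on $[\omega,\omega+a]$ is $F(\omega)=\omega'$. If the second condition failed, then $a'=\tin(\rho_0)+\tout(\rho_0)\le a$, and $E$ would be a level of the $\delta$-shell of strength $a'$. This contradicts \eqref{A}.

For $j<0$ take $\omega=\theta_c-a/2$. Then \eqref{below} gives $\omega\ge-\tout$, and \eqref{window} gives the first condition. Now $\theta_c'<0$ for all $\rho>0$, so $\theta_c+a/2$ is a subsolution on the whole half-line. As $\rho\to0$,
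\[
\tin=\frac\pi2-\frac{(M+E)\rho}{2|j|+1}+o(\rho),\qquad \theta_c=\frac\pi4-\frac{M\rho}{2|j|}+o(\rho).
\]
Thus $\tin>\theta_c+a/2$ near the origin. (For $a=\pi/2$ we use $E<0$.) The inequality persists for all $\rho$, which gives the second condition.

Let $\theta$ be the phase of the regular solution in the potential $-V$, and let $W(\rho)$ be the strength accumulated up to the radius $\rho$. The function $N=\theta+W-\omega-a$ is absolutely continuous, since the jumps of $\theta$ and $W$ cancel. It is positive at $\rho_0$. Because $\theta-N=\omega+a-W$ lies in $[\omega,\omega+a]$, equations \eqref{phase} and \eqref{omega} give
\[
N'=F(\theta)-\omega'\ge F(\theta)-F(\theta-N)\ge-2\mu|N| .
\]
So $N$ stays positive, and beyond the support of $V$ we have $\theta>\omega\ge-\tout$. On the other hand $\theta\le\tin$, since $V\ge0$. Therefore $0<\theta+\tout<\pi$, and the regular solution is not the decaying one. This proves (B).

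In particular, if $m\rho_0\ge1/4$, no well in this class with $a<\pi/2$ closes the gap. By (A), the constant $1/4$ cannot be lowered.

\section{The $\delta$-shell with an arbitrary cross section}

Let $s$ be the arc length on $\Sigma$, and write the normal as a complex number $\nu=e^{i\vartheta(s)}$, so that the curvature is $k=\vartheta'$. For $|t|<R$ we use the coordinates $(s,t)$, where $t$ is the signed distance from $\Sigma$. The Jacobian is $J=1+kt$. We have $\km\le1/R$, with equality for convex curves. The basic operator is
\[
\D=\partial_1+i\partial_2=\nu\,(\partial_t+iJ^{-1}\partial_s).
\]
Quadratic forms in $\D$ were used for Dirac operators on bounded domains in \cite{ABLO}. Below, $\|\cdot\|$ is the $L^2$ norm in the plane, derivatives are taken away from $\Sigma$, and an index $\Sigma$ refers to boundary values. Throughout this section $0<a<\pi/2$, unless stated otherwise.

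\subsection{Boundary conditions and a lower bound}

Let $\psi=(u,v)$ be an eigenfunction for a level $E$, and put $\lambda=M+E$. Away from $\Sigma$ we have $v=-i\D u/\lambda$ and $\Delta u=\kappa^2u$. In particular $u\ne0$. The pair $(u,g)$, with $g=\bar\nu\D u/\lambda$, obeys \eqref{rot} on $\Sigma$, so
\[
g_-=\frac{u_+-u_-\cos a}{\sin a},\qquad g_+=\frac{u_+\cos a-u_-}{\sin a}.
\]
Green's formula on the two sides gives
\begin{align}
\frac{\|\D u\|^2}\lambda+(M-E)\|u\|^2
&=\langle u_-,g_-\rangle_\Sigma-\langle u_+,g_+\rangle_\Sigma\nonumber\\
&=\frac{2\operatorname{Re}\langle u_-,u_+\rangle_\Sigma-\cos a\,(\|u_-\|_\Sigma^2+\|u_+\|_\Sigma^2)}{\sin a}\nonumber\\
&\le2\gamma\,|\langle u_-,u_+\rangle_\Sigma| .\label{energy}
\end{align}

Let $d$ be the smaller of $R$ and the distance to $\Sigma$. Multiplying $\Delta u=\kappa^2u$ by $d^2\bar u$ and integrating on either side, we get
\begin{equation}\label{cacc}
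\|\nabla(d\,u_\pm)\|^2+\kappa^2\|d\,u_\pm\|^2=\big\||\nabla d|\,u_\pm\big\|^2\le\|u_\pm\|^2 .
\end{equation}

To estimate the boundary term, we fold the two sides onto each other. For $0<t<R$ put $U_\pm(s,t)=u(s,\pm t)$ and $J_\pm=1\pm kt$. Since $J_\pm^{-1}=1\mp kt/J_\pm$, we have
\begin{align*}
\partial_t(\bar U_-U_+)={}&\bar U_-\,(\bar\nu\D u)_+-\overline{(\bar\nu\D u)_-}\;U_+-i\,\partial_s(\bar U_-U_+)\\
&-ikt\Big(\frac{\partial_s\bar U_-}{J_-}\,U_+-\bar U_-\,\frac{\partial_sU_+}{J_+}\Big).
\end{align*}
We multiply this by
\[
\chi(t)=\frac4\pi\int_{t/R}^1\sqrt{1-z^2}\,dz
\]
and integrate over $s$ and $t$. Here $\chi(0)=1$ and $\chi(R)=0$. Moreover, both $\chi$ and $\frac{\pi R}4|\chi'|$ are at most $(1-t^2/R^2)^{1/2}\le(J_+J_-)^{1/2}$. For $\chi$, this follows on substituting $z^2=z_0^2+(1-z_0^2)z_1^2$ with $z_0=t/R$, since then $dz\le dz_1$.

The total $s$-derivative drops out. The quantities $t\,\partial_sU_\pm/J_\pm$ are tangential derivatives of $d\,u_\pm$, so they are controlled by \eqref{cacc}. The Cauchy-Schwarz inequality now gives
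\begin{align}
|\langle u_-,u_+\rangle_\Sigma|&\le\|\D u_-\|\|u_+\|+\|u_-\|\|\D u_+\|+\Big(\frac4\pi+2\Big)\frac{\|u_-\|\|u_+\|}R\nonumber\\
&\le\|\D u\|\|u\|+\frac cR\,\|u\|^2,\qquad c=1+\frac2\pi .\label{trace}
\end{align}
We insert this in \eqref{energy} and use $2\gamma\|\D u\|\|u\|\le\|\D u\|^2/\lambda+\gamma^2\lambda\|u\|^2$. The result is
\[
M-E\le\gamma^2(M+E)+\frac{2\gamma c}R,
\]
which is \eqref{C1}. Thus \eqref{spec} holds for every cross section, and no coupling $a<\pi/2$ is supercritical when $mR\ge c$.

\subsection{States bound by the curvature}\label{quasi}

We now construct states of energy close to $-\km/4$. Fix $\delta>0$ and a sign $\epsilon=\pm1$, together with a short arc on which $|\epsilon k-\km|\le\delta$. Near this arc we write
\[
\psi=J^{-1/2}\big(e^{-i\vartheta/2}f,\,-ie^{i\vartheta/2}g\big).
\]
On the pair $(f,g)\in L^2(ds\,dt)$, the operator $h_M$ acts as
\[
-i\sigma_2\partial_t+i\sigma_1J^{-1/2}\partial_sJ^{-1/2}+M\sigma_3 ,
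\]
with the condition \eqref{rot} at $t=0$.

Take first $a=\pi/2$. We extract a factor $e^{i\epsilon Ms}$ and set $\tau=Mt$. On functions that are smooth on each side and decay exponentially in $\tau$, the operator becomes $Mh^{(0)}+h^{(1)}+O(1/M)$, where
\[
h^{(0)}=-i\sigma_2\partial_\tau-\epsilon\sigma_1+\sigma_3,\qquad h^{(1)}=(\epsilon k\tau+i\partial_s)\,\sigma_1 .
\]
The one-dimensional operator $h^{(0)}$, with the condition \eqref{rot}, is self-adjoint and has essential spectrum $|E|\ge\sqrt2$. Its kernel is spanned by
\[
\varphi_0=e^{-\sqrt2|\tau|}\times\begin{cases}(1,\ \sqrt2-\epsilon),&\tau<0,\\ (\sqrt2-\epsilon,\ -1),&\tau>0 .\end{cases}
\]
One checks that $\varphi_0^\dagger\sigma_1\varphi_0=-\operatorname{sgn}(\tau)\,|\varphi_0|^2/\sqrt2$. It follows that $\sigma_1\varphi_0$ and $(\tau\sigma_1+\frac14)\varphi_0$ are both orthogonal to $\varphi_0$. We can therefore solve
\[
h^{(0)}\varphi_1=\sigma_1\varphi_0,\qquad h^{(0)}\varphi_2=(\tau\sigma_1+\tfrac14)\varphi_0 .
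\]
On each half-line the solutions are polynomials times $e^{-\sqrt2|\tau|}$.

Let $\ell(s)\not\equiv0$ be smooth and supported in the arc. Let $\zeta(t)$ be a smooth cutoff supported in $|t|<R/2$ and equal to $1$ near $t=0$. Our trial state is
\[
\Psi=e^{i\epsilon Ms}\,\zeta(t)\Big[\ell\varphi_0-\frac1M\big(i\ell'\varphi_1+\epsilon k\ell\varphi_2\big)\Big].
\]
By construction, $\|(h_M+\epsilon k/4)\Psi\|=O(1/M)\|\Psi\|$. Hence, for a fixed large $M\ge m$,
\[
\|(h_M+\km/4)\Psi\|\le\tfrac12\delta\,\|\Psi\| .
\]

For $a<\pi/2$ we apply the rotation \eqref{rot}, with angle $a-\pi/2$, to the part of $\Psi$ in $t>0$. The new spinor obeys the matching condition for $a$, and it tends to $\Psi$ in $H^1(\mathbb R^2\setminus\Sigma)$ as $a\uparrow\pi/2$. So, for all $a$ close to $\pi/2$, the operator $h_M$ has spectrum within $\delta$ of $-\km/4$. Since $M$ is large, this spectrum consists of levels. We have shown that
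\[
E_*\le\limsup_{a\uparrow\pi/2}E_0(a)\le-\frac{\km}4 .
\]
In particular, every cylinder with $m<\km/4$ becomes supercritical before $a=\pi/2$.

Statement (D) follows. A curve of length $L$ has $\km\ge2\pi/L$, with equality only for the circle. By the Pestov-Ionin theorem \cite{PI}, every smooth simple closed curve encloses a disc of radius $1/\km$. So a curve enclosing the area $\mathcal A$ has $\km\ge(\pi/\mathcal A)^{1/2}$, again with equality only for the circle. Therefore
\[
E_*\le-\frac\pi{2L},\qquad E_*\le-\frac14\sqrt{\frac\pi{\mathcal A}},
\]
and both inequalities are strict unless $\Sigma$ is a circle. For the circle they are equalities, by \eqref{Estar}.

\subsection{The limit of large mass}

It remains to show that $-\km/4$ is also a lower bound as $m\to\infty$. We do this by comparing $\Sigma$ locally with circles.

Consider first a circle of radius $\rho_0$. Given $\lambda>0$, put $\kappa_0^2=\lambda^2+\lambda/(2\rho_0)$. For prescribed boundary values, $\|\D U\|^2+\kappa_0^2\|U\|^2$ is minimized by the solution of $\Delta U=\kappa_0^2U$. In the mode $e^{in\vartheta}$ the minimum is
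\[
\kappa_0\frac{I_{n+1}}{I_n}\|U_-\|_\Sigma^2+\kappa_0\frac{K_{n+1}}{K_n}\|U_+\|_\Sigma^2,
\]
with argument $\kappa_0\rho_0$. By \eqref{key2}, the product of the two coefficients exceeds $\lambda^2$. Summing over $n$, we obtain
\begin{equation}\label{circ}
2|\langle U_-,U_+\rangle_\Sigma|\le\frac{\|\D U\|^2}\lambda+\Big(\lambda+\frac1{2\rho_0}\Big)\|U\|^2
\end{equation}
for every $U$ that is $H^1$ on each side of the circle. This inequality is symmetric in the two sides, so it can be used for either sign of the curvature.

Return to a general $\Sigma$ and to an eigenfunction with $E\le0$. By \eqref{C1}, $E\ge-c/R$, so $\lambda$ and $\kappa$ are comparable to $M$ when $m$ is large. Equations \eqref{energy}, \eqref{cacc} and \eqref{trace} give
\begin{equation}\label{apriori}
\|\D u\|\le(2\lambda+c/R)\|u\|,\qquad \|d\,\nabla u\|\le2\|u\|,\qquad \|d\,u\|\le\|u\|/\kappa .
\end{equation}

Fix $0<\delta<1$. Below, $c_1$ denotes constants depending only on $\Sigma$, while $c_\delta$ may also depend on $\delta$. Choose a finite smooth partition $\sum_i\chi_i^2=1$ of the plane in which $\chi_0$ vanishes near $\Sigma$. Each of the other functions $\chi_i$ is supported in $|t|<R/2$, over an arc shorter than $R$ on which $|k-k_i|\le\delta$, for some constant $k_i$ with $0<|k_i|\le\km$. For $U_i=\chi_iu$ the cross terms cancel in the sums over $i$, and we have
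\begin{gather*}
\sum_i\|\D U_i\|^2\le\|\D u\|^2+c_\delta\|u\|^2,\qquad
\sum_i\|d\,\nabla U_i\|^2\le\Big(4+\frac{c_\delta}{\kappa^2}\Big)\|u\|^2,\\
\sum_i\langle U_{i,-},U_{i,+}\rangle_\Sigma=\langle u_-,u_+\rangle_\Sigma .
\end{gather*}

For $i\ne0$ we transfer $U_i$ to the circle of curvature $k_i$, keeping the coordinates $(s,t)$. The boundary term does not change. The Jacobian changes by a factor $1+O(\delta d)$, and $\bar\nu\D U_i$ changes by $O(\delta d\,|\nabla U_i|)$. So \eqref{circ} gives
\begin{align*}
2|\langle U_{i,-},U_{i,+}\rangle_\Sigma|\le{}&\frac{\|\D U_i\|^2}\lambda+\Big(\lambda+\frac{\km}2\Big)\|U_i\|^2\\
&+c_1\delta\Big(\frac{\|\D U_i\|\,\|d\,\nabla U_i\|+\|d\,\nabla U_i\|^2}\lambda+\lambda\|U_i\|\,\|d\,U_i\|\Big).
\end{align*}
We sum over $i$, using the Cauchy-Schwarz inequality and \eqref{apriori}, and find
\[
2|\langle u_-,u_+\rangle_\Sigma|\le\frac{\|\D u\|^2}\lambda+\Big(\lambda+\frac{\km}2+c_1\delta+\frac{c_\delta}M\Big)\|u\|^2 .
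\]
Since $\gamma<1$, comparison with \eqref{energy} yields
\[
E\ge-\frac{\km}4-c_1\delta-\frac{c_\delta}m ,
\]
uniformly in $a$ and $k_z$. Letting first $m\to\infty$ and then $\delta\to0$, we complete the proof of \eqref{C2}, and hence of (C).

\section{Conclusions}

A cylindrical $\delta$-shell does have supercritical effects. For a circular shell, infinitely many levels have entered the sea as soon as $a>\pi/2$. Below that coupling, the gap can close if and only if the radius is smaller than $\hbar/(4mc)$, a quarter of the reduced Compton wavelength. The responsible states overlap in energy with sea states of smaller axial momentum, so their actual decay requires a perturbation that does not conserve $k_z$. The threshold is set by the spin-orbit term of the Foldy-Wouthuysen transformation, and it is unchanged when wells of arbitrary radial profile are allowed.

For a general cross section the role of $1/\rho_0$ is taken by the maximal curvature, and the circle is the most stable shape of given perimeter or area. For convex cross sections our bounds read $\km/4\le-E_*\le(1+2/\pi)\,\km$. The first is an equality for the circle, and for every cross section in the limit of large mass. We do not claim that the constant $1+2/\pi$ is optimal. Whether $E_*=-\km/4$ holds for every convex cylinder at every mass remains open.

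\end{document}
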